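\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\OS}{OS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
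\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Discriminants and moduli of genus one fibered K3 surfaces]{The discriminant locus and the higher homotopy of moduli spaces of genus one fibered K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farb and Looijenga computed the orbifold fundamental groups of several moduli spaces of genus one fibered K3 surfaces, and asked for that of one more: the space $\Dscr_{(24)}$ of $24$-point subsets of $\PP^1$ that occur as discriminants. We prove that it is the full mapping class group of the $24$-punctured sphere, although the normalization of $\Dscr_{(24)}$ only accounts for a subgroup of infinite index. The same holds for elliptic surfaces over $\PP^1$ of every arithmetic genus $d\ge1$.

We also extend their theorem on the moduli space of fibrations with primitive fiber class from the fundamental group to all degrees. We compute the integral homology of its universal cover. It follows that this moduli space has the rational homology of its fundamental group, while each of its higher homotopy groups has infinite rank.
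\end{abstract}

\maketitle

\section{Introduction}

A \emph{genus one fibration} of a K3 surface $M$ is a holomorphic map $M\to\PP^1$ whose general fiber is a smooth curve of genus one. A generic one has $24$ singular fibers, all nodal, and their image in $\PP^1$ is its \emph{discriminant}. Farb and Looijenga \cite{FL} organized these fibrations into moduli spaces
\[
\Mcal_{(24)}\supset\Dscr_{(24)}\longleftarrow\Mcal_\nod\subset\Mcal_{\rm int}\subset\Mcal_\prim\longrightarrow\Mcal_\RF .
\]
Here $\Mcal_\RF$ parametrizes unit volume Ricci-flat metrics on $M$, and $\Mcal_\prim$ parametrizes K\"ahler--Einstein K3 surfaces with a genus one fibration whose fiber class is primitive. The loci $\Mcal_{\rm int}$ and $\Mcal_\nod$ are where all singular fibers are integral, respectively nodal. Finally, $\Mcal_{(24)}$ is the moduli space of $24$-point subsets of $\PP^1$, and $\Dscr_{(24)}$ is the locus of discriminants.

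The main theorems of \cite{FL} describe the orbifold fundamental groups of $\Mcal_{\rm int}$, $\Mcal_\prim$ and $\Mcal_\RF$, and relate these to that of $\Mcal_\nod$. The case of $\Dscr_{(24)}$ is left open, and higher homotopy is not considered. This paper takes up both points.

\begin{enumerate}
\item We compute $\pi_1^\orb(\Dscr_{(24)})$, and its analogue in every arithmetic genus. See Theorem \ref{thm:disc}.
\item We extend the computation of $\pi_1^\orb(\Mcal_\prim)$, and its comparison with $\pi_1^\orb(\Mcal_\RF)$, to all degrees. See Theorem \ref{thm:prim}.
\end{enumerate}

\subsection{Topology of the discriminant locus}

Let $m\ge2$ and $n=6m$. Write $\Mcal_{(n)}$ for the orbifold of $n$-point subsets of $\PP^1$ modulo $\PSL_2(\CC)$. Its orbifold fundamental group is the mapping class group $\Mod_{0,n}$ of a sphere with $n$ unordered marked points, called the spherical braid group in \cite{FL}. Let
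\[
\Dscr_{(n)}\subset\Mcal_{(n)}
\]
consist of the zero sets of the squarefree binary forms $b^2-a^3$ with $\deg a=2m$ and $\deg b=3m$. It is a closed subvariety of codimension $m-1$ (Lemma \ref{lem:finite}). For $m=2d$, the Weierstrass form identifies it with the set of discriminants of nodal elliptic surfaces over $\PP^1$ of arithmetic genus $d$. The K3 case is $m=4$.

Farb and Looijenga ask for $\pi_1^\orb(\Dscr_{(24)})$ and for its image in $\Mod_{0,24}$ \cite[Question 1.13]{FL}. Our main theorem answers both questions.

\begin{theorem}[{\bf Topology of $\Dscr_{(n)}$}]\label{thm:disc}
For every $m\ge2$ and $n=6m$, the inclusion $\Dscr_{(n)}\subset\Mcal_{(n)}$ induces an isomorphism
\[
\pi_1^\orb(\Dscr_{(n)})\xrightarrow{\ \cong\ }\Mod_{0,n}.
\]
In particular, $\pi_1^\orb(\Dscr_{(24)})\cong\Mod_{0,24}$.
\end{theorem}

\begin{corollary}\label{cor:teich}
The preimage of $\Dscr_{(n)}$ in the Teichm\"uller space of the $n$-pointed sphere is connected and simply connected. It is not contractible.
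\end{corollary}

Earlier work concerns the normalization of $\Dscr_{(n)}$, which behaves very differently. A general elliptic K3 surface is determined by its discriminant, by Hashimoto--Ueda \cite{HU}, and the moduli space of nodal elliptic K3 surfaces is the normalization of $\Dscr_{(24)}$ \cite[\S1.7]{FL}. L\"onne \cite{Lo} found generators for the subgroup of $\Mod_{0,12d}$ that comes from families of nodal elliptic surfaces. Jackson \cite{J} proved that the braids which lift to fiber-preserving diffeomorphisms form a subgroup of infinite index. So for even $m$ the simply connected space of Corollary \ref{cor:teich} has infinitely many irreducible components. For $d=1$ the hypersurface $\Dscr_{(12)}$ was studied by Heckman--Looijenga \cite{HL} and Vakil \cite{V}.

Theorem \ref{thm:disc} thus depends on the way $\Dscr_{(n)}$ crosses itself, that is, on distinct surfaces with the same discriminant. The proof has two main steps. First, any such pair deforms to one that is close to an isotrivial surface $y^2=x^3+b$. Second, for special $b$ there is a further branch through the limiting discriminant $b^2$, given by the identity
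\begin{equation}\label{eq:identity}
(u^3+v^3)^2-4(uv)^3=(u^3-v^3)^2 .
\end{equation}
This branch carries the whole local braid group, and the loops near the isotrivial surface can be pushed into it. In this way the loop around the cuspidal locus, which is the cube of an elementary braid by \cite[Theorem 1.8]{FL}, acquires a canonical cube root.

\subsection{Topology of $\Mcal_\prim$ in all degrees}

Let $H=H^2(M;\ZZ)$, and let $\G$ be the group of its isometries that preserve the orientation of positive $3$-planes. Fix a primitive isotropic $e\in H$, with stabilizer $\G_e$. By \cite[\S2.1 and Theorem 4.1]{FL},
\[
\Mcal_\RF=\G\backslash\Tcal(M),\qquad\Mcal_\prim=\G_e\backslash\Tcal(M)_e,
\]
where $\Tcal(M)$ is the space of marked Ricci-flat metrics and $\Tcal(M)_e$ is the open subset on which $e$ is a fiber class. Both spaces are simply connected. This gives \cite[Theorem 1.5]{FL}: the map $\Mcal_\prim\to\Mcal_\RF$ induces the inclusion $\G_e\subset\G$ on orbifold fundamental groups.

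A \emph{root} is a vector $\alpha\in H$ with $\alpha\cdot\alpha=-2$. A \emph{flat} is a negative definite subspace $V\subset H_\RR$ spanned by roots. The roots in $V$ form a finite root system, and we write $\mu(V)$ for the product of its exponents. For example, $\mu(V)=j!$ in type $A_j$.

\begin{theorem}[{\bf Topology of $\Mcal_\prim$}]\label{thm:prim}
The following hold.
\begin{enumerate}
\item The inclusion $\Tcal(M)_e\subset\Tcal(M)$ has a $\G_e$-equivariant left homotopy inverse. So $\pi_j^\orb(\Mcal_\prim)\to\pi_j^\orb(\Mcal_\RF)$ is split injective for all $j\ge2$.
\item The integral homology of $\Tcal(M)_e$ vanishes in odd degrees, and
\[
H_{2j}(\Tcal(M)_e;\ZZ)\cong\bigoplus_V\ZZ^{\mu(V)},
\]
where $V$ runs over the $j$-dimensional flats in $e^\perp$. This group has infinite rank for $1\le j\le18$ and is zero for $j>18$.
\item The group $\pi_2^\orb(\Mcal_\prim)$ is free abelian, with one generator for each pair $\pm\alpha$ of roots in $e^\perp$. For every $j\ge2$ the group $\pi_j^\orb(\Mcal_\prim)$ has infinite rank.
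\item The natural map $H_*(\Mcal_\prim;\QQ)\to H_*(\G_e;\QQ)$ is an isomorphism.
\end{enumerate}
Assertions {\rm (2)--(4)} also hold for $\Tcal(M)$, $\Mcal_\RF$ and $\G$, if one uses all roots and flats and replaces $18$ by $19$.
\end{theorem}

The space $\Tcal(M)$ is the complement of an arrangement of codimension three. Giansiracusa \cite{G}, Giansiracusa--Kupers--Tshishiku \cite{GKT} and Baraglia \cite{B} used this to study the cohomology of $\Mcal_\RF$ and the diffeomorphism group of $M$. Degen \cite{D} proved the analogue of (4) for the larger space that includes orbifold metrics. The formula in (2) is of the kind familiar from Goresky--MacPherson \cite{GM} and Orlik--Solomon theory \cite{OT}. It becomes available for $\Mcal_\prim$ through an explicit flow, which identifies $\Tcal(M)_e$ up to homotopy with an arrangement complement.

\subsection{Conventions and a question}

The orbifold homotopy groups of a quotient are those of the homotopy quotient. This agrees with \cite[\S1.6]{FL} and also makes sense for the singular space $\Dscr_{(n)}$. Throughout, $\omega=e^{2\pi i/3}$.

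Corollary \ref{cor:teich} shows that Theorem \ref{thm:disc} cannot be strengthened to a homotopy equivalence. We have not determined where the comparison first fails.

\begin{question}
What is the least $j\ge2$ with $\pi_j^\orb(\Dscr_{(24)})\ne0$?
\end{question}

\section{Preliminary material}

Fix $m\ge2$, and put $k=3m$ and $n=6m$. Let $S_j$ be the space of binary forms of degree $j$, and $S_j^\circ$ the subset of those with $j$ distinct zeros in $\PP^1$. We will often use that coprime forms of degrees $i$ and $j$ generate an ideal containing all forms of degree at least $i+j-1$. Define
\[
\delta:S_{2m}\times S_k\to S_n,\qquad\delta(a,b)=b^2-a^3,
\]
and put
\[
U=S_n^\circ,\qquad Y=\delta^{-1}(U),\qquad X=\delta(Y).
\]
The space $Y$ is a nonempty Zariski open subset of a vector space, so $Y$ and $X$ are connected. If $(a,b)\in Y$, then $a$ and $b$ are coprime. We will prove Theorem \ref{thm:disc} in the following form.

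\begin{theorem}\label{thm:cone}
The map $\iota:\pi_1(X)\to\pi_1(U)$ induced by inclusion is an isomorphism.
\end{theorem}

\subsection{Binary forms and braids}\label{sub:braids}

We recall two standard facts. Let $B_n$ be the braid group, with its usual generators $\sigma_1,\dots,\sigma_{n-1}$, and put
\[
R=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1 .
\]
This braid commutes with $\sigma_2,\dots,\sigma_{n-1}$.

\medskip\noindent
{\bf The global group.} Polynomials of degree $n$ with a fixed leading coefficient give a homomorphism $B_n\to\pi_1(S_n^\circ)$. The fundamental group of $S_n^\circ/\CC^*$ is the quotient of $B_n$ by the relation $R=1$ \cite{FV}. So $R$ maps to a power of the central loop $z$ given by scalar multiplication. The discriminant polynomial has winding number $2n-2$ on both $R$ and $z$. Hence $R$ maps to $z$, which has infinite order. It follows that $\pi_1(S_n^\circ)$ is the quotient of $B_n$ obtained by making $R$ central. The same holds with $k$ in place of $n$.

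\medskip\noindent
{\bf The local groups.} Let $f\in S_n$ have $r\ge3$ zeros, of multiplicities $\mu_1,\dots,\mu_r\ge2$. In a suitable affine coordinate, a form near $f$ is a constant times a product of monic polynomials of degrees $\mu_1,\dots,\mu_r$. Translate each factor so that its zeros have sum $0$. This defines a submersion, whose fiber through $f$ is the \emph{stratum} of forms with the same multiplicities as $f$. Near $f$, the set $U$ is the preimage of the set of tuples of squarefree polynomials.

So $f$ has arbitrarily small neighborhoods $W$ with $\pi_1(W\cap U)=\prod_iB_{\mu_i}$. This group is supported on $r\ge3$ disjoint disks, and hence injects into $\Mod_{0,n}$ \cite[\S3.6]{FM} and into $\pi_1(U)$. If $N$ is a complex submanifold through $f$ transverse to the stratum, then we can choose $W$ so that $N\cap W\cap U\subset W\cap U$ is a homotopy equivalence.

\subsection{The branches of $X$}

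The proof of the next lemma uses the familiar interpretation of the solutions of $b^2-a^3=\Delta$ as sections of the elliptic surface $y^2=x^3+\Delta$; compare \cite{S}.

\begin{lemma}\label{lem:finite}
The map $\delta$ is an immersion at every coprime pair $(a,b)$, and $\delta:Y\to U$ is proper.
\end{lemma}

\begin{proof}
If $2b\dot b=3a^2\dot a$ and $a,b$ are coprime, then $b$ divides $\dot a$. Comparing degrees gives $\dot a=0$, and then $\dot b=0$.

For properness we use the valuative criterion. Let $\Delta_t\in U$ be a holomorphic family over a disk, with $\Delta_t=\delta(a_t,b_t)$ for $t\ne0$ and $a_t,b_t$ meromorphic in $t$. The Weierstrass surfaces $E_t:y^2=x^3+\Delta_t$ over $\PP^1$ form a smooth proper family. Their fibers are irreducible, and their sections have self-intersection $-m$. For $t\ne0$ the pair $(a_t,b_t)$ is a section disjoint from the zero section $O$.

The limit of these sections in $E_0$ is a section $P$ together with $r\ge0$ fibers. Constancy of the self-intersection gives $-m+2r=-m$, so $r=0$. Then $P\cdot O=0$, and so $P$ is disjoint from $O$. Therefore $a_t$ and $b_t$ remain bounded as $t\to0$.
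\end{proof}

Thus $X$ is closed in $U$. Locally it is a finite union of submanifolds, each the homeomorphic image of an open subset of $Y$.

A \emph{jump} is a pair $(y_1,y_2)$ of points of $Y$ with $\delta(y_1)=\delta(y_2)$. A \emph{chain} is a finite sequence of paths in $Y$ joined by jumps. Its image under $\delta$ is a path in $X$.

Every element of $\pi_1(X)$ is represented by a chain. Indeed, it is represented by a semialgebraic loop, and such a loop can be cut into finitely many arcs, each lying in one local branch.

Suppose that $(y_1(t),y_2(t))$ is a path of jumps. In any chain we may replace the jump at $t=0$ by the path $y_1(t)$, followed by the jump at $t=1$, followed by the reverse of $y_2(t)$. This only inserts a backtrack in $X$. We refer to this operation as \emph{deforming} the jump.

\section{Fibrations with the same discriminant}

In this section we show that all jumps can be moved close to the isotrivial locus $a=0$.

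\subsection{Base points near the isotrivial locus}

Put
\[
C=\{(a,b)\in S_{2m}\times S_k^\circ:\text{$a$ and $b$ are coprime}\}.
\]
The fiber $C_b$ over $b\in S_k^\circ$ is the complement of $k$ hyperplanes in $S_{2m}$, any $2m+1$ of which are independent. After projectivizing, these hyperplanes form a relative normal crossing divisor. So $C\to S_k^\circ$ is a fiber bundle with connected fibers.

Let $(a,b)\in C$ and let $\eps>0$ be small. Then $\delta(\eps a,b)=b^2-\eps^3a^3$ has two distinct zeros near each zero $s$ of $b$. In an affine coordinate, the square of their difference is asymptotic to
\begin{equation}\label{eq:split}
4\eps^3a(s)^3/b'(s)^2 .
\end{equation}
In particular $(\eps a,b)\in Y$. This is uniform on compact subsets of $C$.

We will therefore use points, paths and homotopies in $C$ as points, paths and homotopies in $Y$, $X$ and $U$. It is understood that $\eps$ is chosen small after the compact family in question has been fixed. Different choices are identified by letting $\eps$ vary.

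\subsection{Small jumps}

A \emph{small jump} over $b\in S_k^\circ$ is a pair $a_1,a_2\in C_b$ such that $b$ divides $a_2^3-a_1^3$. If we write $a_2^3-a_1^3=4bc$, then
\begin{equation}\label{eq:small}
\delta(\eps a_1,b-\eps^3c)=\delta(\eps a_2,b+\eps^3c).
\end{equation}
This is a jump. Join its two ends to $(\eps a_1,b)$ and $(\eps a_2,b)$ by line segments. We obtain a path in $X$ from $(a_1,b)$ to $(a_2,b)$, which depends continuously on $(a_1,a_2,b)$.

Given a function $\nu$ from the zero set of $b$ to $\ZZ/3$, define the vector space
\[
J(b,\nu)=\{(a_1,a_2)\in S_{2m}\times S_{2m}:a_2(s)=\omega^{\nu(s)}a_1(s)\text{ whenever }b(s)=0\}.
\]
Call $\nu$ \emph{admissible} if it is constant or takes each value at most $2m$ times.

\begin{lemma}\label{lem:J}
Let $b\in S_k^\circ$.
\begin{enumerate}
\item If $a_1,a_2\in S_{2m}$ and $b$ divides $a_2^3-a_1^3$, then $(a_1,a_2)\in J(b,\nu)$ for some admissible $\nu$.
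\item If $\nu$ is admissible, then $J(b,\nu)$ contains a small jump. Its dimension is $2m+1$ if $\nu$ is constant, and $m+2$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_j=\omega^j(a_2-\omega^ja_1)$ for $j=0,1,2$. This identifies pairs $(a_1,a_2)$ with triples in $S_{2m}$ of sum zero, and $f_0f_1f_2=a_2^3-a_1^3$.

For (1), if some $f_j$ is zero we take $\nu$ constant. Otherwise each $f_j$ has at most $2m$ zeros, and any $\nu$ with $f_{\nu(s)}(s)=0$ is admissible.

For (2), a constant $\nu=j$ forces $f_j=0$, since $k>2m$, and the claim is clear. Otherwise write $b=p_0p_1p_2$, where $p_j$ vanishes at the points with $\nu=j$ and has degree $n_j\le2m$. Setting $f_j=p_jq_j$ identifies $J(b,\nu)$ with the space of solutions $q_j\in S_{2m-n_j}$ of
\begin{equation}\label{eq:syz}
p_0q_0+p_1q_1+p_2q_2=0 .
\end{equation}
By symmetry we may assume that $n_0\ge n_1\ge n_2$. As the three degrees add up to $3m$,
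\begin{equation}\label{eq:degrees}
n_1+n_2\le2m\le n_0+n_1 .
\end{equation}
So the ideal $(p_1,p_2)$ contains $S_{2m}$. Hence $q_0$ can be prescribed freely, and the solution space has dimension $(3m+3)-(2m+1)=m+2$.

It remains to find, for each zero $s$ of $b$, a solution with $a_1(s)\ne0$, since a general solution will then be a small jump. It is enough to make some $f_j(s)$ nonzero. If $s$ is a zero of $p_1p_2$, choose $q_0(s)\ne0$. If $s$ is a zero of $p_0$, take $q=(0,rp_2,-rp_1)$ with $r\in S_{2m-n_1-n_2}$ and $r(s)\ne0$.
\end{proof}

For $x=(a,b)\in C$, let
\[
A_x\subset\pi_1(X,x)
\]
be the subgroup of loops that are composed of paths in $C_b$ and small jumps over $b$.

\begin{lemma}\label{lem:A}
The groups $A_x$ have the following properties.
\begin{enumerate}
\item Transport along a path in $C$ from $x$ to $x'$ carries $A_x$ onto $A_{x'}$.
\item The image $\iota(A_x)$ is the free abelian group generated by the $k$ half twists that exchange the two zeros of $\delta(\eps a,b)$ near a zero of $b$.
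\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b_t$ be the projection of the path to $S_k^\circ$. By Lemma \ref{lem:J}, for admissible $\nu$ the spaces $J(b_t,\nu)$ form a vector bundle, and the small jumps are the complement of finitely many subbundles of complex codimension one. So every small jump over $b_0$ extends to a path of small jumps over $b_t$. The paths between the jumps then extend by homotopy lifting for $C\to S_k^\circ$. This gives one inclusion, and reversing the path gives the other.

(2) The loops in $A_x$ stay near $b^2$, where the local group is $\ZZ^k$. By \eqref{eq:split}, the coordinate at a zero $s$ of $b$ is the winding number of $a(s)^3$. Loops in $C_b$ give $3\ZZ^k$. A small jump in $J(b,\nu)$, closed up by paths in $C_b$, gives a vector congruent to $-\nu$ modulo $3$. A function $\nu$ that takes each value $m$ times is admissible, and it stays admissible if its value at one point is changed. So we obtain all of $\ZZ^k$.
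\end{proof}

From now on we choose the base point in $C$ and write $A$ for $A_x$.

\subsection{Reduction to small jumps}

\begin{proposition}\label{prop:jumps}
The group $\pi_1(X)$ is generated by $A$ and the image of $\pi_1(Y)$.
\end{proposition}

\begin{proof}
We will show that every jump can be replaced by a chain whose jumps have the form \eqref{eq:small}. A closed chain with only such jumps is a product of loops in $Y$ and elements of $A$, by Lemma \ref{lem:A}(1), so this proves the proposition.

Let $y_i=(a_i,b_i)$, $i=1,2$, be a jump. Put $b=(b_1+b_2)/2$ and $c=(b_2-b_1)/2$, so that
\[
a_2^3-a_1^3=4bc .
\]

\medskip\noindent
{\bf Case 1: $c=0$.} Then $y_2=(\omega^ja_1,b_1)$ for some $j$. This formula defines a jump for every $y_1\in Y$, so we can deform $y_1$ to the base point. The result has the form \eqref{eq:small}.

\medskip\noindent
{\bf Case 2: $b\ne0$ and $c\ne0$.} We first deform the jump so that $b$ is squarefree. With $f_j$ as in Lemma \ref{lem:J} we have $f_0f_1f_2=4bc$. By unique factorization we can write
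\[
f_j=p_jq_j,\qquad b=p_0p_1p_2,\qquad4c=q_0q_1q_2 .
\]
Then \eqref{eq:syz} holds, and every solution $(p,q)$ of \eqref{eq:syz} close to this one defines a jump. Order the degrees $n_j$ of the $p_j$ as before, so that \eqref{eq:degrees} holds.

At a common zero of $p_0,p_1,p_2$, the forms $a_1$ and $b$ vanish. Since $a_1$ and $b_1=b-c$ are coprime, no $q_j$ vanishes there. Choose $r\in S_{n_0+n_1-2m}$ coprime to $p_2$, and replace $(p_0,p_1)$ by
\[
(p_0+trq_1,\ p_1-trq_0).
\]
This preserves \eqref{eq:syz}. For small $t\ne0$ the three forms $p_j$ no longer have a common zero.

Now $(p_0,p_1,p_2)$ defines a surjection of vector bundles
\[
\textstyle\bigoplus_j\Ocal(2m-n_j)\to\Ocal(2m)
\]
on $\PP^1$. Its kernel has rank two. It has the sections $(q_0,q_1,q_2)$ and $(0,r'p_2,-r'p_1)$, for any nonzero $r'\in S_{2m-n_1-n_2}$, and these are generically independent because $q_0\ne0$. So the kernel is a sum of line bundles of nonnegative degree, and the map is surjective on global sections. The solutions $q$ of \eqref{eq:syz} therefore form a vector bundle over a neighborhood of $p$. A small deformation now makes $b=p_0p_1p_2$ squarefree.

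Fix this $b$. By Lemma \ref{lem:J} we have $(a_1,a_2)\in J(b,\nu)$ with $\nu$ admissible. On $J(b,\nu)$ the form $c=(a_2^3-a_1^3)/4b$ is a polynomial function. So the condition $\delta(a_1,b-c)\in U$ defines a Zariski open, hence connected, family of jumps. This family contains our jump. It also contains the $\eps$-multiple of a small jump, which is of the form \eqref{eq:small}.

\medskip\noindent
{\bf Case 3: $b=0$.} Then $y_2=(\omega^ja_1,-b_1)$, and again we may deform $y_1$ freely in $Y$. Move it to a point from which there is a jump to some $y_3=(a_3,b_3)$ with $b_3\ne\pm b_1$. Such points exist, by \eqref{eq:small} and Lemma \ref{lem:J}(2) with $\nu$ nonconstant. Our jump is the composite of $(y_1,y_3)$ and $(y_3,y_2)$, and both of these fall under Case 2.
\end{proof}

\section{Topology of $\Dscr_{(n)}$: proof of Theorem \ref{thm:disc}}

\subsection{Two colliding zeros}

Let $C'$ be the set of coprime pairs $(a,b)\in S_{2m}\times S_k$ for which $b$ has one double zero and $k-2$ simple zeros. It is a connected smooth hypersurface in the open set $C\cup C'$.

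Let $(a_0,b_0)\in C'$, and let $s_0$ be the double zero. For $(a,b)$ close to $(a_0,b_0)$, choose a branch of $g=b/a^{3/2}$ near each zero of $b_0$. Near a simple zero, $g$ is a local coordinate. Near $s_0$ it has one nondegenerate critical point, with critical value $\lambda=\lambda(a,b)$. The function $\lambda$ is holomorphic, and its differential at $(a_0,b_0)$ is a nonzero multiple of $(\dot a,\dot b)\mapsto\dot b(s_0)$.

For small $h\in\CC$ the zeros of $b^2-ha^3$ are given by $g^2=h$. So this form is squarefree if and only if
\begin{equation}\label{eq:model}
h(h-\lambda^2)\ne0 .
\end{equation}
Take a small neighborhood of $(0,a_0,b_0)$ in $(h,a,b)$-space that is the product of $\{|h|<\rho^2,\ |\lambda|<\rho\}$ and a polydisk. Let $\Omega$ be the subset where \eqref{eq:model} holds. It maps to $X$ by $(h,a,b)\mapsto b^2-ha^3$.

A path in $C$ from the base point to a point near $(a_0,b_0)$ thus determines a subgroup
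\[
L\subset\pi_1(X),
\]
namely the image of $\pi_1(\Omega)$. We call it a \emph{collision group}. The model \eqref{eq:model} is locally constant along the connected manifold $C'$. Hence any two collision groups are conjugate under the image of $\pi_1(C)$.

\begin{lemma}\label{lem:generators}
Let $L$ be a collision group. Then $\pi_1(X)$ is generated by $A$, $L$ and the image of $\pi_1(C)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:jumps} we only need to treat loops in $Y$. Let $Y_a$ be the fiber of $Y\to S_{2m}$ over $a$.

We claim that $\pi_1(Y_a)\to\pi_1(Y)$ is onto for general $a$. The projection is a fiber bundle over a Zariski open subset of $S_{2m}$, so the image is a normal subgroup. The group $\pi_1(Y)$ is normally generated by meridians of the components of the hypersurface complementary to $Y$. Each component dominates $S_{2m}$, because $Y_a$ is nonempty for all $a\ne0$: it contains the large multiples of any $b$ with $(a,b)\in C$. So a general $Y_a$ contains a meridian of each component, and the claim follows.

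By Zariski's theorem, $\pi_1(Y)$ is then generated by loops in a general line of the form
\[
\tau\mapsto(\eps a,b_\tau),\qquad b_\tau=b_0+\tau b_\infty .
\]
We may fix general $a,b_0,b_\infty$ so that this holds for all small $\eps>0$. Let $\Sigma_1$ be the finite set of $\tau$ for which $a$ and $b_\tau$ have a common zero, and $\Sigma_2$ the finite set for which $b_\tau$ is not squarefree. By genericity $b_\infty$ is squarefree, and $(a,b_\tau)\in C'$ for $\tau\in\Sigma_2$. Choose small disjoint disks about the points of $\Sigma_1\cup\Sigma_2$.

Let $h\ne0$. At a multiple zero of $b^2-ha^3$ that is not a zero of $a$, we have, in an affine coordinate,
\[
b^2=ha^3,\qquad4(b')^2=9ha(a')^2 .
\]
If $b$ ranges over a compact subset of $S_k^\circ$ and $h$ is small, these equations have no solution. Apply this to $b=b_\tau/(1+|\tau|)$ and $h=\eps^3/(1+|\tau|)^2$. We find that for small $\eps$ the line leaves $Y$ only at $\Sigma_1$ and inside the disks about $\Sigma_2$. So its intersection with $Y$ has a fundamental group generated by loops in $C$ and by loops belonging to collision groups.
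\end{proof}

\subsection{The extra branch}

The following proposition supplies the relations in $\pi_1(X)$ that cannot be seen in $Y$.

\begin{proposition}\label{prop:key}
For any collision group $L$, the homomorphism $\iota$ is injective on the subgroup $\la A,L\ra$ of $\pi_1(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:A}(1) and the conjugacy of collision groups, we may choose the point of $C'$ as we like, and take the base point close to it.

\medskip\noindent
{\bf Step 1: a transverse branch.} Since $m\ge2$, there are coprime $u,v\in S_m$ such that the map $u/v:\PP^1\to\PP^1$ has exactly one critical point $s_0$ over $\{1,\omega,\omega^2\}$, and this critical point is simple. Then $b_0=u^3-v^3$ has a double zero at $s_0$ and is otherwise squarefree. Put
\[
a_*=4^{1/3}uv,\qquad b_*=u^3+v^3 .
\]
By \eqref{eq:identity} we have $\delta(a_*,b_*)=b_0^2$. The forms $a_*$ and $b_*$ are coprime. So $\delta$ maps a neighborhood of $(a_*,b_*)$ onto a submanifold $N\subset S_n$ through $b_0^2$, and $N\cap U\subset X$. The tangent space of $N$ at $b_0^2$ contains $b_*S_k$.

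Let $\Theta\subset S_k$ be the hyperplane of forms vanishing at $s_0$. The tangent space to the stratum of $b_0^2$ is $b_0\Theta$. Since $b_*$ and $b_0$ are coprime, we have $S_k=\Theta\oplus\CC b_*$ and
\begin{equation}\label{eq:transverse}
b_*S_k+b_0\Theta=b_*S_k+b_0S_k=S_n .
\end{equation}
So $N$ is transverse to this stratum. Choose a neighborhood $W$ of $b_0^2$ as in \S\ref{sub:braids}, in which $N$ is the zero set of a submersion $F:W\to\CC^{m-1}$. Put
\[
N^\circ=N\cap W\cap U\subset X .
\]
Then $\pi_1(N^\circ)\to\pi_1(U)$ is injective. It therefore suffices to show that, after a change of base point, both $A$ and $L$ lie in the image of $\pi_1(N^\circ)$.

\medskip\noindent
{\bf Step 2: the group $L$.} Choose $a_0$ coprime to $b_0$, and put
\[
F_1(h,a,b)=F(b^2-ha^3).
\]
By \eqref{eq:transverse}, the differential of $F_1$ at $(0,a_0,b_0)$ is already surjective on the directions $\dot b\in\Theta$. The differentials of $h$ and $\lambda$ vanish on these directions. So $h$, $\lambda$ and $F_1$ are part of a coordinate system.

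Take $\Omega$ to be a product in these coordinates. Then $\Omega_0=\Omega\cap\{F_1=0\}$ is a deformation retract of $\Omega$, and it maps into $N^\circ$. So for any base point in $\Omega_0$, the group $L$ lies in the image of $\pi_1(N^\circ)$.

\medskip\noindent
{\bf Step 3: the group $A$.} Perturb $(u,v)$ slightly to $(u_1,v_1)$, so that $b_1=u_1^3-v_1^3$ is squarefree. By \eqref{eq:identity} we have $b_1^2\in N$. Thus the map $b\mapsto F(b^2)$ vanishes at $b_1$. It is a submersion there, because it is one at $b_0$. Take $x=(a_0,b_1)$ as base point.

Represent finitely many elements of $A_x$ by a map from a finite wedge of circles $K$, made up of paths in $C_{b_1}$ and small jumps. By Lemma \ref{lem:J}(2), each of these small jumps extends holomorphically to all $b$ near $b_1$. We extend the paths between them by interpolating the displacements of their endpoints, keeping $a_0$ fixed at the wedge point. This gives a continuous family of forms
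\[
f(p,b,\eps)\in S_n\qquad(p\in K,\ b\text{ near }b_1,\ \eps\ge0\text{ small})
\]
that is holomorphic in $b$. It equals $b^2$ for $\eps=0$, it lies in $X$ for $\eps>0$, and it equals $b^2-\eps^3a_0^3$ at the wedge point.

By the implicit function theorem with parameters, there is a continuous function $b(p,\eps)$ with
\[
b(p,0)=b_1,\qquad F\big(f(p,b(p,\eps),\eps)\big)=0 .
\]
Fix a small $\eps>0$ and move $b$ along the line segment from $b_1$ to $b(p,\eps)$. This is a homotopy in $X$ from the given map of $K$ to a map into $N^\circ$. The track of the wedge point does not depend on the chosen elements of $A_x$. It is the image of a path in $\Omega$ that ends in $\Omega_0$. Transport along this track therefore carries both $A_x$ and $L$ into the image of $\pi_1(N^\circ)$.
\end{proof}

\begin{remark}
The branch $N$ has a simple meaning. Up to scaling, $(a_*,b_*)$ corresponds to the Weierstrass equation
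\[
y^2=x^3-3uvx+u^3+v^3=\textstyle\prod_j(x+\omega^ju+\omega^{-j}v).
\]
For even $m$ this is an elliptic surface with three sections of order two. It has fibers of type $\mathrm I_2$ and $\mathrm I_4$ exactly where the isotrivial surface $y^2=x^3+b_0$ has fibers of type $\mathrm{II}$ and $\mathrm{IV}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:cone}}

We will construct a surjection $\pi_1(U)\to\pi_1(X)$ whose composite with $\iota$ is the identity.

Fix an affine coordinate. As base point in $C$ take $a=1$, meaning the form with all its zeros at infinity, and take for $b$ the Chebyshev polynomial $T_k$. Its critical values $c_1,\dots,c_{k-1}$, listed from left to right, alternate between $1$ and $-1$. For $0<\eta<1$ the polynomial $T_k^2-\eta^2$ has $n$ distinct real zeros, and we use these to define $\sigma_1,\dots,\sigma_{n-1}$. The zeros numbered $2j-1$ and $2j$ merge as $\eta\to0$. Those numbered $2j$ and $2j+1$ merge as $\eta\to1$.

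\medskip\noindent
{\bf Step 1: lifting the generators.} By Lemma \ref{lem:A}(2) and Proposition \ref{prop:key}, the group $A$ is free abelian on unique lifts
\[
\tilde\sigma_1,\tilde\sigma_3,\dots,\tilde\sigma_{n-1}
\]
of the odd generators.

For the even generators, let $b$ vary among the polynomials of degree $k$ with the same two leading coefficients as $T_k$. Where the critical points are distinct, the critical values $c_j$ are local coordinates. Near $(\eta,b)=(1,T_k)$, the locus where $b^2-\eta^2$ is not squarefree is thus the normal crossing divisor
\[
\textstyle\prod_j(c_j^2-\eta^2)=0 .
\]
Let $\tilde\sigma_{2j}\in\pi_1(X)$ be the meridian of its $j$th branch, reached from the base point by increasing $\eta$. It lifts $\sigma_{2j}$, and these $k-1$ elements commute.

For each $j$ there is a path of real polynomials, starting at $T_k$, along which $|c_j|$ decreases to $0$ and the other critical values stay fixed. Indeed, the critical value map is proper, and two adjacent critical points cannot merge while their values differ. This path lies in $C$, except for its endpoint, which lies in $C'$. Let $L_j$ be the collision group that it defines.

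Over this path, $b^2-\eta^2$ is squarefree on the triangle $0<\eta<|c_j|\le1$. So we can slide the meridian $\tilde\sigma_{2j}$ along the edge $\eta=|c_j|$ towards the corner $\eta=c_j=0$. This shows that $\tilde\sigma_{2j}\in L_j$.

The image $\iota\la A,L_j\ra$ lies in the local braid group at the end of the path, which is generated by $\sigma_{2j}$ and the odd $\sigma_i$. By Proposition \ref{prop:key}, we conclude that $\la A,L_j\ra$ is generated by $\tilde\sigma_{2j}$ and the odd $\tilde\sigma_i$, and that these elements satisfy the braid relations. All the defining relations of $B_n$ are now accounted for. So there is a homomorphism
\[
\varphi:B_n\to\pi_1(X),\qquad\sigma_i\mapsto\tilde\sigma_i,
\]
and $\iota\circ\varphi$ is the natural map $B_n\to\pi_1(U)$.

\medskip\noindent
{\bf Step 2: $\varphi$ is onto.} Its image contains $A$ and all the $L_j$. Let $\beta_j\in\pi_1(C)$ be the meridian of $C'$ at the end of the $j$th path, taken with $a=1$ and with fixed leading coefficient. The $\beta_j$ project to the standard generators of $\pi_1(S_k^\circ)$. So $\pi_1(C)$ is generated by the $\beta_j$ and by loops in a fiber. In $\pi_1(X)$ the former lie in the $L_j$ and the latter lie in $A$. Lemma \ref{lem:generators} now shows that $\varphi$ is onto.

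\medskip\noindent
{\bf Step 3: $\varphi(R)$ is central.} Let $\hat\beta_j\in B_n$ be the braid traced by the zeros of $b^2-\eps^3$ along $\beta_j$. It is a word in $\sigma_{2j}$ and the odd $\sigma_i$. So $\varphi(\hat\beta_j)$ and $\beta_j$ are elements of $\la A,L_j\ra$ with the same image under $\iota$, and hence are equal. Put
\[
\beta=\beta_1\cdots\beta_{k-2}\beta_{k-1}^2\beta_{k-2}\cdots\beta_1 .
\]
In the corresponding braid, the first pair of strands travels once around all the others. Up to twists within the pairs, this braid is $R\sigma_1^{-1}R\sigma_1$. Therefore
\[
\beta\in\varphi(R\sigma_1^{-1}R\sigma_1)\,A .
\]

Let $z\in\pi_1(X)$ be the loop given by scalar multiplication. It is central, being the orbit of a circle action. Its square is represented by the path
\[
(e^{2i\theta/3}a,\ e^{i\theta}b),\qquad0\le\theta\le2\pi,
\]
followed by the small jump from $\omega^2a$ to $a$. This path projects to the scalar loop in $S_k^\circ$, and by \S\ref{sub:braids} so does $\beta$. Hence
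\[
z^2=\varphi(R\sigma_1^{-1}R\sigma_1)\,\gamma\qquad\text{for some }\gamma\in A .
\]
In $\pi_1(U)$ we have $R=z$. So $\iota(\gamma)=1$, and thus $\gamma=1$.

The rest of the computation takes place in $\pi_1(X)$, and we omit $\varphi$. The element $\sigma_1^{-1}R\sigma_1=R^{-1}z^2$ commutes with $\sigma_2$, because $R$ does. So $R$ commutes with
\[
\sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2,
\]
and hence with $\sigma_1$. It follows that $\varphi(R)$ is central.

By \S\ref{sub:braids}, $\varphi$ descends to a surjection $\pi_1(U)\to\pi_1(X)$. Its composite with $\iota$ is the identity, so both maps are isomorphisms.\qed

\subsection{Passing to the quotient}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
The spaces $\Dscr_{(n)}$ and $\Mcal_{(n)}$ are obtained from $X$ and $U$ by dividing first by $\CC^*$ and then by $\PSL_2(\CC)$. Both groups are connected. So each step divides the two fundamental groups by the images of the fundamental group of the acting group. These images correspond under the isomorphism of Theorem \ref{thm:cone}.
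\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:teich}]
The first assertion is Theorem \ref{thm:disc} in the language of covering spaces. Suppose that the preimage were contractible. Then the preimage of $\Dscr_{(n)}$ in $\Mcal_{0,n}$, the moduli space of $n$ ordered points, would be homotopy equivalent to $\Mcal_{0,n}$. That preimage is an affine variety of dimension $5m-2$, so it has no homology above this degree. But $\Mcal_{0,n}$ has nonzero homology in degree $n-3=6m-3>5m-2$.
\end{proof}

\section{Topology of $\Mcal_\prim$: proof of Theorem \ref{thm:prim}}

Let $\Gr\cong\RR^{57}$ be the Grassmannian of positive $3$-planes in $H_\RR$. For a set $\Psi$ of roots, let $\Gr^\Psi$ consist of the planes that are perpendicular to no element of $\Psi$. It is the complement of a locally finite union of submanifolds of codimension three, so it is simply connected. Let $\Phi$ be the set of all roots, and put $\Phi_e=\Phi\cap e^\perp$. The period mapping identifies $\Tcal(M)$ with $\Gr^\Phi$ \cite[\S2.1]{FL}.

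Every $P\in\Gr$ is an orthogonal sum $\Pi\oplus\RR\kappa$, where $\Pi=P\cap e^\perp$ and $\kappa\cdot e=1$. By \cite[\S4.2]{FL}, the plane $P$ lies in $\Tcal(M)_e$ if and only if $P\in\Gr^{\Phi_e}$ and
\begin{equation}\label{eq:nef}
\alpha\cdot\kappa>0\quad\text{for every root $\alpha\perp\Pi$ with $\alpha\cdot e>0$.}
\end{equation}

\subsection{Shrinking the fibers}

\begin{proposition}\label{prop:flow}
The inclusion $\Tcal(M)_e\subset\Gr^{\Phi_e}$ is a $\G_e$-equivariant homotopy equivalence.
\end{proposition}

\begin{proof}
For $t\ge0$ put
\[
\psi_t(P)=\Pi\oplus\RR(\kappa+te).
\]
This is a positive $3$-plane, since $(\kappa+te)^2=\kappa^2+2t$. The maps $\psi_t$ are $\G_e$-equivariant, and they preserve both $\Gr^{\Phi_e}$ and condition \eqref{eq:nef}. So it suffices to show that $\psi_1$ maps $\Gr^{\Phi_e}$ into $\Tcal(M)_e$. For this we check that \eqref{eq:nef} holds whenever $\kappa^2>2$.

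Let $\alpha\perp\Pi$ be a root with $r=\alpha\cdot e\ge1$. The space $\Pi^\perp$ has signature $(1,19)$, and $e,\kappa$ span a hyperbolic plane in it. So the projection of $\alpha$ to this plane has square at least $-2$. That square equals $2r(\alpha\cdot\kappa)-r^2\kappa^2$. Hence
\[
2r(\alpha\cdot\kappa)\ge r^2\kappa^2-2>0 .\qedhere
\]
\end{proof}

\subsection{Homology of the arrangement complement}

Call a flat $V$ a \emph{$\Psi$-flat} if it is spanned by elements of $\Psi$. The elements of $\Psi\cap V$ define a hyperplane arrangement in $V$. Let $\OS(V)$ be the top degree part of its Orlik--Solomon algebra, and let $\mathfrak o(V)\cong\ZZ$ be the orientation module of $V$.

We use the following facts from \cite[Chapters 3 and 6]{OT}. The Orlik--Solomon algebra is free abelian, and its part of degree $j$ is the direct sum of the $\OS(V')$ over the $j$-dimensional $\Psi$-flats $V'\subset V$. With its boundary operator $\partial$, it is an exact complex if $V\ne0$. If $\Psi\cap V$ is a root system with Weyl group $W_V$, then the algebra has total rank $|W_V|$, and the rank of $\OS(V)$ is the product of the exponents.

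\begin{proposition}\label{prop:homology}
The integral homology of $\Gr^\Psi$ vanishes in odd degrees, and
\[
H_{2j}(\Gr^\Psi;\ZZ)\cong\bigoplus_V\OS(V)^*\otimes\mathfrak o(V),
\]
where $V$ runs over the $j$-dimensional $\Psi$-flats. This isomorphism is equivariant for the stabilizer of $\Psi$ in $\G$.
\end{proposition}

\begin{proof}
For a $\Psi$-flat $V$ of dimension $j$, put
\[
F_V=\{P\in\Gr:P\perp V\}\cong\RR^{57-3j}.
\]
Its normal space at $P$ is $\operatorname{Hom}(P,V)$. Since $P$ is oriented and has odd dimension, the normal orientation module is $\mathfrak o(V)$. Consider the complex of sheaves on $\Gr$ with terms
\[
\mathcal K^j=\bigoplus_{\dim V=j}\OS(V)^*\otimes\ZZ_{F_V},
\]
whose differential is given by the dual of $\partial$ and by restriction. Its stalk at $P$ is the dual of the Orlik--Solomon complex of the span of $\Psi\cap P^\perp$. So it is a resolution of the extension by zero of the constant sheaf on $\Gr^\Psi$.

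The compactly supported cohomology of $\mathcal K^j$ lies in degree $57-3j$, and so it contributes in total degree $57-2j$. These degrees are distinct and of equal parity, so the hypercohomology spectral sequence degenerates. Poincar\'e duality on $\Gr^\Psi$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prim}}

We treat $\Mcal_\prim$ first.

\medskip\noindent
{\bf Proof of Item (1).} We have $\Tcal(M)_e\subset\Tcal(M)\subset\Gr^{\Phi_e}$, and the composite is an equivariant homotopy equivalence by Proposition \ref{prop:flow}.

\medskip\noindent
{\bf Proof of Item (2).} The formula follows from Propositions \ref{prop:flow} and \ref{prop:homology}. A flat in $e^\perp$ embeds in $(e^\perp/\ZZ e)_\RR$, which has signature $(2,18)$, so its dimension is at most $18$. The lattice $e^\perp$ contains the orthogonal sum of two copies of $E_8(-1)$ and two hyperbolic planes, and hence a root system of type $2E_8+2A_1$. So there are flats of every dimension up to $18$.

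If $\alpha$ is a root in such a flat $V$, then the maps $x\mapsto x-l(x\cdot\alpha)e$, for $l\in\ZZ$, carry $V$ to infinitely many distinct flats in $e^\perp$.

\medskip\noindent
{\bf Proof of Item (3).} The description of $\pi_2$ follows from Item (2) and the Hurewicz theorem. The generators are small spheres linking the submanifolds $F_{\RR\alpha}$.

Now fix $\alpha\in\Phi_e$ and put $\Psi=\{\alpha+le:l\in\ZZ\}$. The span of any two of these roots contains $e$, so there are no $\Psi$-flats of dimension greater than one. The linking spheres give maps
\[
\textstyle\bigvee_{l\in\ZZ}S^2\to\Gr^{\Phi_e}\subset\Gr^\Psi .
\]
By Proposition \ref{prop:homology}, the composite is a homology isomorphism of simply connected spaces, and hence a homotopy equivalence. So $\pi_j(\bigvee_lS^2)$ is a direct summand of $\pi_j(\Tcal(M)_e)$. It has infinite rank for every $j\ge2$, because the rational homotopy Lie algebra of this wedge is free on infinitely many generators of lowest degree.

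\medskip\noindent
{\bf Proof of Item (4).} Let $V\ne0$ be a flat in $e^\perp$, and put
\[
E_V=\OS(V)^*\otimes\mathfrak o(V)\otimes\QQ .
\]
We claim that the Weyl group $W_V$ has no nonzero coinvariants in $E_V$.

Let $Q$ be the complement in $V\otimes\RR^3$ of the subspaces $\alpha^\perp\otimes\RR^3$, where $\alpha$ runs over the roots in $V$. The proof of Proposition \ref{prop:homology} applies to $Q$. It shows that $Q$ has homology only in even degrees, of total rank $|W_V|$, and that $E_V$ is its rational homology in degree $2\dim V$. The group $W_V$ acts freely on $Q$. So $Q/W_V$ has Euler characteristic $1$ and no rational homology in odd degrees. It is therefore rationally acyclic, which proves the claim.

The finite group $W_V$ is a normal subgroup of the $\G_e$-stabilizer of $V$. So this stabilizer has no homology with coefficients in $E_V$. By Shapiro's lemma and Proposition \ref{prop:homology},
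\[
H_p\big(\G_e;H_q(\Tcal(M)_e;\QQ)\big)=0\qquad\text{for all }p\ge0\text{ and }q>0 .
\]
Thus the homotopy quotient of $\Tcal(M)_e$ by $\G_e$ has the rational homology of $\G_e$. Since the action is proper, so does $\Mcal_\prim$.

\medskip
For $\Mcal_\RF$ the same arguments apply directly to $\Tcal(M)=\Gr^\Phi$. A flat now has dimension at most $19$, and there is one of type $2E_8+3A_1$. For this flat, $F_V$ is a point. Its stabilizer is therefore finite, and its $\G$-orbit is infinite.\qed

\end{document}
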